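\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip,float,tikz}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{property}{Property}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\allowdisplaybreaks

\title{Average distance and vertex deletion:\\ a proof of Winkler's four-thirds conjecture.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\mu(G)$ for the average distance of a connected graph $G$ with $n\geq 3$ vertices. In 1986, Winkler conjectured that one can always delete a vertex $v$ so that $G-v$ is connected and $\mu(G-v)\leq \frac43\,\mu(G)$. Bienstock and Gy\H{o}ri obtained this with $\frac43+o(1)$ in place of $\frac43$, and Alth\"ofer obtained it for $4$-connected graphs. We prove the conjecture with the smaller factor $\frac{4n}{3(n+1)}$. Odd cycles need this factor, and no other graph does. When $G$ is $2$-connected, the bound even holds for the mean of $\mu(G-v)$ over all vertices $v$.
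\end{abstract}

\section{Introduction}

Let $G$ be a finite, simple and connected graph of order $n\geq 2$, with vertex set $V_G$ and distance function $d_G$. Its \emph{Wiener index} \cite{Wiener} and its \emph{average distance} are
\[
W(G)=\sum_{\{x,y\}\subseteq V_G}d_G(x,y)
\qquad\text{and}\qquad
\mu(G)=\frac{W(G)}{\binom n2}.
\]
Much is known about how large $\mu(G)$ can be. Chung \cite{Chung} showed that it never exceeds the independence number. Hansen et al.\ \cite{Hansen} bounded it by half the order of a largest induced forest, and Bouchard and Hertz \cite{BH} recently showed that forests can be replaced by linear forests.

Another classical question is how $\mu(G)$ reacts to the loss of a vertex or an edge. The effect of deleting an edge was studied by Favaron, Kouider and Mah\'eo \cite{FKM}. \v{S}olt\'es \cite{Soltes} compared $W(G-v)$ with $W(G)$, and vertices for which these two numbers are equal are still being investigated \cite{Dobrynin}. Winkler \cite{Winkler} asked how small the damage can be kept if the deleted element may be chosen. He proposed that every $2$-edge-connected graph has an edge whose deletion multiplies the average distance by at most $\frac43$, and he made the corresponding conjecture for vertices.

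\begin{conjecture}[Winkler]\label{conj:main}
Every connected graph $G$ of order at least $3$ has a vertex $v$ such that $G-v$ is connected and
\[
\mu(G-v)\;\leq\;\tfrac43\,\mu(G).
\]
\end{conjecture}

Bienstock and Gy\H{o}ri \cite{BG} proved the edge conjecture. For vertices they obtained an asymptotic result, with a factor $\frac43+o(1)$ as $n$ tends to infinity. Alth\"ofer \cite{Althofer} proved Conjecture \ref{conj:main} for $4$-connected graphs. To our knowledge, the general case has remained open. We settle it in the following stronger form.

\begin{theorem}\label{thm:main}
Every connected graph $G$ of order $n\geq 3$ has a vertex $v$ such that $G-v$ is connected and
\[
\mu(G-v)\;\leq\;\frac{4n}{3(n+1)}\,\mu(G).
\]
Unless $G$ is an odd cycle, $v$ can be chosen so that the inequality is strict.
\end{theorem}

Two examples put this statement in context. Deleting any vertex of the cycle $C_n$ leaves a chain (that is, a path) on $n-1$ vertices, whose average distance is $\frac n3$. For odd $n$ we have $\mu(C_n)=\frac{n+1}4$, so the factor in Theorem \ref{thm:main} is best possible. On the other hand, a fan, which consists of a chain on $n-1$ vertices and a vertex adjacent to all of them, has average distance less than $2$. Deleting its universal vertex multiplies this value by more than $\frac n6$, so no constant factor is valid for all vertices.

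In terms of the Wiener index, the inequality of Theorem \ref{thm:main} reads
\begin{equation}\label{eq:goal}
W(G-v)\;\leq\; c_n\,W(G),\qquad\text{where}\quad c_n=\frac{4(n-2)}{3(n+1)}=\frac43-\frac4{n+1}.
\end{equation}

Our strategy has some resemblance to that of Bouchard and Hertz \cite{BH}. They split the quantity whose sign is sought into one term per vertex. They also bound distances through a spanning tree, whose skeleton is assembled by attaching one piece at a time through a connector, and they estimate the distances in that tree by counting pairs of vertices. Their induction needs lower bounds on $W(G-v)$, whereas we need upper bounds. We build a spanning tree in $G-v$, using as pieces the components that $v$ leaves in a breadth-first tree of $G$. None of their theorems is required. Repairing a shortest-path tree with non-tree edges is a standard device in the study of replacement paths (see for instance \cite{NPW}), and we do not claim the idea of averaging over the deleted vertex either (compare \cite{Althofer}). The new ingredient is a way of counting, for all the repaired trees together, the detours that involve two given levels of the breadth-first tree.

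Section \ref{sec:2} fixes the notation and reduces the $2$-connected case to an inequality for a single root vertex. Section \ref{sec:3} shows that the same inequality takes care of graphs with a cut vertex. In Section \ref{sec:4}, we construct the spanning trees of the graphs $G-v$. They are used in Section \ref{sec:5} to prove the rooted inequality and Theorem \ref{thm:main}.

\section{Notations and properties}\label{sec:2}

The total distance from a vertex $x$ is $w_G(x)=\sum_{y\in V_G}d_G(x,y)$, so that $\sum_{x}w_G(x)=2W(G)$. Suppose that $G-v$ is connected. For two vertices $x,y$ of $G-v$, the \emph{detour} caused by $v$ is
\[
\Delta_v(x,y)=d_{G-v}(x,y)-d_G(x,y)\;\geq\;0,
\]
and we let $I_G(v)$ be the sum of $\Delta_v(x,y)$ over all unordered pairs of vertices of $G-v$. The first property is immediate from these definitions.

\begin{property}\label{pro:delete}
If $G-v$ is connected, then $W(G-v)=W(G)-w_G(v)+I_G(v)$.
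\end{property}

Now let $G$ be $2$-connected, of order $n\geq 3$. For a vertex $r$, we put
\[
\sigma_G(r)=\sum_{v\neq r}\ \sum_{y\neq r,v}\Delta_v(r,y)
\qquad\text{and}\qquad
\tau_G(r)=\theta_n\,w_G(r)-\sigma_G(r),
\]
where
\[
\theta_n=\frac{(n-2)(n-3)}{3(n+1)}.
\]
We also put $\delta(G)=n\,c_n W(G)-\sum_{v\in V_G}W(G-v)$. Thus $\delta(G)\geq0$ means that \eqref{eq:goal} holds on average over the vertices of $G$.

\begin{property}\label{pro:tau}
If $G$ is $2$-connected, of order $n$, then
\[
\delta(G)=\theta_nW(G)-\sum_{v\in V_G}I_G(v)=\frac12\sum_{r\in V_G}\tau_G(r).
\]
\end{property}
\begin{proof}
By Property \ref{pro:delete}, $\sum_vW(G-v)=(n-2)W(G)+\sum_vI_G(v)$, and the first equality follows from $nc_n-(n-2)=\theta_n$. Each detour $\Delta_v(x,y)$ occurs once in $\sigma_G(x)$ and once in $\sigma_G(y)$. Hence $\sum_r\sigma_G(r)=2\sum_vI_G(v)$, which gives the second equality.
\end{proof}

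The $2$-connected case will therefore be settled if we show that $\tau_G(r)\geq0$ for every vertex $r$. We call this the \emph{rooted inequality}. The only result that we quote is the following well-known bound of Entringer, Jackson and Snyder \cite{EJS}, which is needed for graphs with at most six vertices.

\begin{property}\label{pro:path}
Every connected graph $H$ of order $m$ satisfies $W(H)\leq\binom{m+1}3$.
\end{property}

An \emph{end-block} of a connected graph is a block containing exactly one cut vertex. A graph with a cut vertex has at least two end-blocks, and two blocks share at most one vertex. This gives our last property.

\begin{property}\label{pro:block}
If a connected graph of order $n$ has a cut vertex, then it has an end-block of order $b$ with $n\geq 2b-1$.
\end{property}

\section{The case where $G$ has a cut vertex}\label{sec:3}

Throughout this section, $G$ is a connected graph of order $n$ with a cut vertex, $B$ is an end-block of order $b$ with $n\geq 2b-1$, and $r$ is the cut vertex of $G$ that lies in $B$. For every $v\in V_B\setminus\{r\}$, the graph $G-v$ is connected. We first deal with small graphs.

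\begin{theorem}\label{thm:small}
If $n\leq 6$, then $W(G-v)<c_nW(G)$ for every $v\in V_B\setminus\{r\}$.
\end{theorem}
\begin{proof}
Here $b\leq 3$, so $B$ is complete and $I_G(v)=0$. Thus $W(G)=W(G-v)+w_G(v)$, and the required inequality is equivalent to
\[
(11-n)\,W(G-v)<4(n-2)\,w_G(v).
\]
By Property \ref{pro:path}, $W(G-v)\leq\binom n3$, so it is enough to check that $(11-n)n(n-1)<24\,w_G(v)$. For $n=3,4,5,6$, the left-hand side equals $48$, $84$, $120$, $150$. The vertices outside $B$ are at distance at least $2$ from $v$, so $w_G(v)\geq 2n-b-1$. The right-hand side is therefore at least $72$, $120$, $144$, $192$, respectively.
\end{proof}

For larger graphs, we average over the vertices of the end-block.

\begin{theorem}\label{thm:cut}
Let $n\geq 7$. If the rooted inequality holds for all $2$-connected graphs, then $W(G-v)<c_nW(G)$ for some $v\in V_B\setminus\{r\}$.
\end{theorem}
\begin{proof}
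Let $B'=V_B\setminus\{r\}$ and $O=V_G\setminus V_B$, and put
\[
w_O=\sum_{x\in O}d_G(r,x),\qquad W_1=W(B)+(n-b)\,w_B(r),\qquad W_2=W(G)-W_1.
\]
Every chain from $O$ to $B$ passes through $r$. Hence $W_2$ is the sum of $b\,w_O$ and of the distances between vertices of $O$. Bounding the latter by going through $r$, we get
\begin{equation}\label{eq:W2}
0\leq W_2\leq b\,w_O+(n-b-1)\,w_O=(n-1)\,w_O.
\end{equation}
Since $W(B)\geq w_B(r)$, we also have
\begin{equation}\label{eq:sumw}
\sum_{v\in B'}w_G(v)=2W(B)-w_B(r)+(n-b)\,w_B(r)+(b-1)\,w_O\;\geq\;W_1+(b-1)\,w_O.
\end{equation}
Next, we claim that
\begin{equation}\label{eq:sumI}
\sum_{v\in B'}I_G(v)\leq\theta_b\,W_1.
\end{equation}
If $b=2$, both sides are zero. Otherwise $B$ is $2$-connected. Deleting $v\in B'$ does not affect the distances within $O\cup\{r\}$. It causes the same detours between vertices of $B$ in $G$ as in $B$, and $\Delta_v(x,y)=\Delta_v(r,y)$ for $x\in O$ and $y\in V_B\setminus\{v\}$. Therefore,
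\[
\sum_{v\in B'}I_G(v)=\sum_{v\in B'}I_B(v)+(n-b)\,\sigma_B(r).
\]
By the rooted inequality for $B$ and Property \ref{pro:tau}, the sum on the right is at most $\theta_bW(B)$, and $\sigma_B(r)\leq\theta_bw_B(r)$. This proves \eqref{eq:sumI}.

Combining Property \ref{pro:delete} with \eqref{eq:W2}--\eqref{eq:sumI}, we obtain
\[
\frac1{b-1}\sum_{v\in B'}W(G-v)\;\leq\;\Big(1+\frac{\theta_b-1}{b-1}\Big)W_1+\frac{n-2}{n-1}\,W_2.
\]
It remains to compare the two coefficients with $c_n$.
\begin{itemize}
\item The first one equals $\frac43-\frac{4(2b-1)}{3(b^2-1)}$. It is less than $c_n$ because $(2b-1)(n+1)\geq 2b(2b-1)>3(b^2-1)$.
\item The second one is at most $c_n$ because $3(n+1)\leq4(n-1)$ when $n\geq7$.
\end{itemize}
As $W_1>0$, the mean of $W(G-v)$ over $B'$ is less than $c_n(W_1+W_2)=c_nW(G)$.
\end{proof}

\section{Breadth-first trees and vertex deletion}\label{sec:4}

From now on, $G$ is $2$-connected and a root $r$ is fixed. The \emph{depth} of a vertex $x$ is $h(x)=d_G(r,x)$, and $D$ is the largest depth. The \emph{level} $N_s$ is the set of vertices of depth $s$, and $n_s=|N_s|$. Since $G$ has no cut vertex,
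\begin{equation}\label{eq:two}
n_s\geq2\qquad\text{for }1\leq s<D.
\end{equation}
Let $T$ be a breadth-first spanning tree of $G$ rooted at $r$, so that each vertex of $N_s$ with $s\geq1$ has its parent in $N_{s-1}$. Every vertex counts as one of its own ancestors, and $T_x$ is the set of vertices having $x$ as an ancestor. We write $x\wedge y$ for the deepest common ancestor of $x$ and $y$.

Let $v\neq r$. The component of $T-v$ that contains $r$ is the \emph{trunk} of $v$. The other components, whose vertex sets are the sets $T_x$ for the children $x$ of $v$, are the \emph{branches} of $v$. The following algorithm joins these pieces into a spanning tree of $G-v$. A suitable edge always exists in the loop, because $G-v$ is connected.

\begin{algorithm}[H]
\KwIn{The graph $G$, the tree $T$ and a vertex $v\neq r$.}
\KwOut{A spanning tree $R_v$ of $G-v$.}
Let $R_v$ be the trunk of $v$.\\
\While{some branch of $v$ is not in $R_v$}{
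Choose an edge of $G$ between a vertex of $R_v$ and a vertex of such a branch $T_x$.\\
Call its endpoint in $T_x$ the \emph{entry} of $T_x$, and denote it by $e_x$.\\
Add this edge and the whole branch to $R_v$.
}
\Return{$R_v$}
\caption{\texttt{Reattach-Branches}}
\end{algorithm}

We run the algorithm once for each $v\neq r$, with arbitrary choices. Every vertex $x$ of depth at least $2$ thus receives one entry $e_x\in T_x$, during the run for its parent. For a vertex $y$ in a branch of $v$, let $Q(v,y)$ be the chain from $r$ to $y$ in $R_v$.

\begin{figure}[H]
\centering
\begin{tikzpicture}[xscale=1.6,yscale=0.95,
  vx/.style={circle,draw,inner sep=0pt,minimum size=5mm,font=\small}]
\node[vx] (r) at (0.75,3) {$r$};
\node[vx] (a) at (0,2) {$1$};
\node[vx,fill=black!15] (v) at (1.5,2) {$v$};
\node[vx] (b) at (0,1) {$2$};
\node[vx] (c) at (1,1) {$3$};
\node[vx] (d) at (2,1) {$4$};
\node[vx] (e) at (0,0) {$5$};
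\node[vx] (f) at (1,0) {$6$};
\node[vx] (g) at (2,0) {$7$};
\draw[thick] (r)--(a) (a)--(b) (b)--(e) (r)--(v) (v)--(c) (c)--(f) (v)--(d) (d)--(g);
\draw[dashed] (e)--(f) (c)--(g);
\foreach \s in {0,1,2,3} \node at (-0.7,3-\s) {$N_{\s}$};
\end{tikzpicture}
\caption{A run of \texttt{Reattach-Branches}. The edges of $T$ are solid.}
\label{fig:alg}
\end{figure}

In Figure \ref{fig:alg}, the trunk of $v$ consists of $r,1,2,5$. The branch $\{3,6\}$ is attached first, with entry $6$, and then the branch $\{4,7\}$, with entry $7$. The chain $Q(v,4)$ is $r,1,2,5,6,3,7,4$. Compared with a shortest chain of $G$ from $r$ to $4$, it has two additional vertices in $N_2$ and three in $N_3$.

\begin{property}\label{pro:chain}
Let $y$ belong to the branch $T_x$ of $v$.
\begin{itemize}
\item[(i)] In each level, $Q(v,y)$ contains at most one vertex of the trunk.
\item[(ii)] The part of $Q(v,y)$ in $T_x$ is the chain of $T$ from $e_x$ to $y$. It has at most two vertices in each level, at most one in each level deeper than $y$, and none in a level deeper than both $y$ and $e_x$.
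\item[(iii)] If $u\neq y$ also lies in a branch of $v$, then we cannot have both $u$ on $Q(v,y)$ and $y$ on $Q(v,u)$.
\end{itemize}
\end{property}
\begin{proof}
The trunk and the branches are subtrees of $R_v$, so $Q(v,y)$ meets each of them in a subchain or not at all. The subchain in the trunk is a chain of $T$ starting at $r$, along which the depth increases. This gives (i). When $T_x$ is attached, $r$ is already in $R_v$, so every chain of $R_v$ from $r$ reaches $T_x$ at $e_x$. The chain of $T$ from $e_x$ to $y$ climbs to $e_x\wedge y$ and then descends to $y$, which gives (ii). Finally, (iii) holds in any rooted tree.
\end{proof}

We now record the detours level by level. For $y$ in a branch of $v$, let
\[
m(v,y,t)=\begin{cases}|V_{Q(v,y)}\cap N_t|-1&\text{if }t\leq h(y),\\ |V_{Q(v,y)}\cap N_t|&\text{if }t>h(y).\end{cases}
\]
For $2\leq s<t\leq D$ in the first formula below, and $2\leq s\leq D$ in the second, define
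\[
M(s,t)=\sum_{y\in N_s}\sum_v m(v,y,t)+\sum_{u\in N_t}\sum_v m(v,u,s),
\qquad
M(s,s)=\sum_{y\in N_s}\sum_v m(v,y,s).
\]
In each inner sum, $v$ runs over the ancestors of $y$ (or of $u$) of depths $1,\ldots,s-1$.

\begin{property}\label{pro:M}
$\sigma_G(r)\leq\sum_{2\leq s\leq t\leq D}M(s,t)$.
\end{property}
\begin{proof}
If $y$ is in the trunk of $v$, then $\Delta_v(r,y)=0$. If $y$ is in a branch of $v$, then
\[
\Delta_v(r,y)\leq|V_{Q(v,y)}|-\big(h(y)+1\big)=\sum_{t=0}^Dm(v,y,t).
\]
The branches of $v$ do not meet the levels $N_t$ with $t\leq h(v)$, so $m(v,y,t)\leq0$ for these levels by Property \ref{pro:chain}(i). Every other term satisfies $1\leq h(v)<\min\{h(y),t\}$. Grouping these terms according to the minimum and the maximum of $h(y)$ and $t$ gives the result.
\end{proof}

\section{The case where $G$ is $2$-connected}\label{sec:5}

This section is devoted to the rooted inequality, which we prove together with a condition for equality.

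\begin{theorem}\label{thm:rooted}
If $G$ is a $2$-connected graph of order $n$ and $r\in V_G$, then
\[
\sigma_G(r)\;\leq\;\frac{(n-2)(n-3)}{3(n+1)}\,w_G(r).
\]
Equality is possible only if $n_s=2$ for all $s=1,\ldots,D$.
\end{theorem}

Lemmas \ref{lem:distinct} and \ref{lem:same} bound $M(s,t)$ in terms of the sizes of the two levels, and Lemma \ref{lem:sum} adds up these bounds. We use the following notation. For $y$ in a branch of $v$, the vertices of $Q(v,y)$ in $N_t$ are of three kinds:
\begin{itemize}
\item $\alpha(v,y,t)$ of them are in the trunk of $v$;
\item $\beta(v,y,t)$ of them are in branches of $v$ that do not contain $y$;
\item $\gamma(v,y,t)$ of them are in the branch that contains $y$.
\end{itemize}
By Property \ref{pro:chain}, $\alpha\leq1$ and $\gamma\leq2$. The number $\beta$ can be large, as it is in a fan. However, a vertex $u$ counted by $\beta(v,y,t)$ satisfies $u\wedge y=v$, so a given pair of vertices contributes to $\beta$ for at most one $v$. Finally, we put
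\[
z_t=\min\{n_t,2\}.
\]

\begin{lemma}\label{lem:distinct}
If $2\leq s<t\leq D$, then
\[
M(s,t)\;\leq\; n_sn_t+(s-2)\,\frac{n_s(2n_t+z_t)}3.
\]
\end{lemma}
\begin{proof}
Write $p=n_s$, $q=n_t$ and $\kappa=\min\{2,p-1\}$. By \eqref{eq:two} we have $p\geq2$, and hence $\kappa\leq\frac23p$. For $y\in N_s$ and $u\in N_t$, we split the terms of $M(s,t)$ as
\[
m(v,y,t)=\alpha(v,y,t)+\beta(v,y,t)+\gamma(v,y,t),
\qquad
m(v,u,s)=\beta(v,u,s)+\gamma^*(v,u,s),
\]
where $\gamma^*=\alpha+\gamma-1$. Since $\alpha\leq1$, $\gamma\leq2$, and $\alpha(v,u,s)+\gamma(v,u,s)\leq p$, we have
\begin{equation}\label{eq:gammastar}
\gamma^*(v,u,s)\leq\min\{\gamma(v,u,s),\kappa\}.
\end{equation}

We first consider three groups of terms, in which we replace $\gamma^*$ by its upper bound $\gamma$. Each unit of such a term comes from a pair $(y,u)\in N_s\times N_t$ in which one vertex lies on the chain of $R_v$ from $r$ to the other.
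\begin{itemize}
\item All the terms $\beta$. Here $y\wedge u=v$, which is neither $r$ nor $y$.
\item The terms $\alpha(v,y,t)$ with $v\in N_1$. Here $v$ is an ancestor of $y$ but not of $u$, so $y\wedge u=r$.
\item The terms $\gamma$ and $\gamma^*$ with $v\in N_{s-1}$. Here $v$ is the parent of $y$ and $u\in T_y$, so $y\wedge u=y$.
\end{itemize}
The pair $(y,u)$ determines both the group and the vertex $v$, and by Property \ref{pro:chain}(iii) it is counted at most once. The three groups therefore contribute at most $pq$.

The remaining terms are the $\alpha(v,y,t)$ with $2\leq h(v)\leq s-1$, and the $\gamma$ and $\gamma^*$ with $1\leq h(v)\leq s-2$. We assign each of them to a vertex $x$ with $2\leq h(x)\leq s-1$. Let $x'$ be the parent of $x$, and put
\[
A(x)=\sum_{y\in N_s\cap T_x}\alpha(x,y,t),
\qquad
C(x)=\sum_{y\in N_s\cap T_x}\gamma(x',y,t)+\sum_{u\in N_t\cap T_x}\gamma^*(x',u,s).
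\]
The remaining terms add up to the sum of $A(x)+C(x)$ over these vertices $x$. Let $p_x=|N_s\cap T_x|$ and $q_x=|N_t\cap T_x|$. We have $A(x)\leq p_x$. If $q_x=q$, then the trunk of $x$ does not meet $N_t$, and $A(x)=0$. If $q_x=0$, then $C(x)=0$. We claim that
\begin{equation}\label{eq:C}
C(x)\leq p_x+\kappa\,(q_x-1)\qquad\text{whenever }q_x\geq1.
\end{equation}
This follows from Property \ref{pro:chain}(ii) and \eqref{eq:gammastar}, by distinguishing two cases.
\begin{itemize}
\item If $h(e_x)\geq t$, then the first sum in $C(x)$ is at most $p_x$. The ancestor $u$ of $e_x$ in $N_t$ satisfies $\gamma(x',u,s)=0$, and each of the other $q_x-1$ terms of the second sum is at most $\kappa$.
\item If $h(e_x)<t$, then the first sum is zero. Every term of the second sum is at most $\min\{p_x,\kappa\}$. We bound one of them by $p_x$ and the others by $\kappa$.
\end{itemize}

Fix a level $N_i$ with $2\leq i\leq s-1$. As $x$ runs over $N_i$, the numbers $p_x$ add up to $p$ and the numbers $q_x$ add up to $q$.
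\begin{itemize}
\item If only one vertex $x\in N_i$ has $q_x\geq1$, then $q_x=q$ and $A(x)=0$. The sum of $A+C$ over $N_i$ is then at most $(p-p_x)+p_x+\kappa(q-1)=p+\kappa(q-1)$.
\item If at least two vertices $x\in N_i$ have $q_x\geq1$, then this sum is at most $2p+\kappa(q-2)$.
\end{itemize}
For $q=1$, only the first case occurs. For $q\geq2$, the second bound is the larger one, since $\kappa\leq p$. In both situations the sum is at most
\[
p\,z_t+\kappa\,(q-z_t)\;\leq\;p\,z_t+\tfrac23\,p\,(q-z_t)\;=\;\frac{p(2q+z_t)}3.
\]
There are $s-2$ levels $N_i$ to consider, and the lemma follows.
\end{proof}

The same reasoning applies within a single level.

\begin{lemma}\label{lem:same}
Let $2\leq s\leq D$. If $n_s=1$, then $M(s,s)=0$. Otherwise,
\[
M(s,s)\;\leq\;\binom{n_s}2+1+2(s-2)(n_s-1).
\]
\end{lemma}
\begin{proof}
The first statement is clear, so let $p=n_s\geq2$. For $y\in N_s$, we write
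\[
m(v,y,s)=\alpha(v,y,s)+\beta(v,y,s)+\big(\gamma(v,y,s)-1\big),
\]
where the subtracted unit is the vertex $y$ itself.

Let $\ell$ be the number of pairs $\{y,u\}\subseteq N_s$ with $y\wedge u=r$. By Property \ref{pro:chain}(iii), the terms $\beta$ add up to at most $\binom p2-\ell$. If $\ell=0$, then the terms $\alpha$ with $v\in N_1$ are all zero. If $\ell>0$, then $N_s$ meets at least two of the sets $T_v$ with $v\in N_1$, so $\ell\geq p-1$, while these terms add up to at most $p$. The terms $\gamma-1$ with $v\in N_{s-1}$ are zero, because the branch of $y$ then has no other vertex in $N_s$. All these terms together contribute at most $\binom p2+1$.

As in the previous proof, we assign the remaining terms to the vertices $x$ with $2\leq h(x)\leq s-1$. If $x'$ is the parent of $x$, then $x$ receives
\[
A(x)=\sum_{y\in N_s\cap T_x}\alpha(x,y,s)
\qquad\text{and}\qquad
C(x)=\sum_{y\in N_s\cap T_x}\big(\gamma(x',y,s)-1\big).
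\]
Suppose that $p_x=|N_s\cap T_x|\geq1$. We have $A(x)\leq p_x$, and $A(x)=0$ if $p_x=p$. Every term of $C(x)$ is at most $1$, and at least one of them is zero. Indeed, all of them are zero if $h(e_x)<s$, and otherwise the term of the ancestor of $e_x$ in $N_s$ is zero. Thus $C(x)\leq p_x-1$.

For $2\leq i\leq s-1$, the sum of $A+C$ over $N_i$ is therefore at most $p-1$ if only one vertex $x\in N_i$ has $p_x\geq1$, and at most $p+(p-2)$ otherwise. Each of these $s-2$ levels contributes at most $2(p-1)$.
\end{proof}

Let $U$ be the sum of the bounds in Lemmas \ref{lem:distinct} and \ref{lem:same}, that is,
\begin{equation}\label{eq:U}
U=\sum_{2\leq s<t\leq D}\Big(n_sn_t+(s-2)\frac{n_s(2n_t+z_t)}3\Big)
+\sum_{\substack{2\leq s\leq D\\ n_s\geq2}}\Big(\binom{n_s}2+1+2(s-2)(n_s-1)\Big).
\end{equation}
What is left is an inequality about sequences of integers. The level sizes of a cycle turn out to be the worst case.

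\begin{lemma}\label{lem:sum}
Let $D\geq2$, and let $n_1,\ldots,n_{D-1}\geq2$ and $n_D\geq1$ be integers. Put $n=1+\sum_sn_s$ and $w=\sum_ss\,n_s$. Then $U\leq\theta_nw$, with equality only if $n_s=2$ for all $s$.
\end{lemma}
\begin{proof}
We regard $n$, $w$ and $U$ as functions of the sequence $(n_1,\ldots,n_D)$, and we define
\[
\Lambda=(n-2)w-3U,\qquad X=\Lambda-4w+6D,\qquad Y=12w-6D(n+1).
\]
Since $3\theta_n=(n-2)-4+\frac{12}{n+1}$, we have
\begin{equation}\label{eq:XY}
3(\theta_nw-U)=X+\frac Y{n+1}.
\end{equation}
Moreover, $(n-2)w=\sum_{s<t}(s+t)n_sn_t+\sum_s2s\binom{n_s}2$. Together with \eqref{eq:U}, this gives
\begin{align}\label{eq:Lambda}
\Lambda={}&n_1(n_1-1)+n_1\sum_{t\geq2}(t+1)n_t+\sum_{2\leq s<t\leq D}n_s\big((t-s+1)n_t-(s-2)z_t\big)\nonumber\\
&+\sum_{\substack{2\leq s\leq D\\ n_s\geq2}}\Big((2s-3)\binom{n_s}2-3-6(s-2)(n_s-1)\Big).
\end{align}

We reach the given sequence from $(z_1,\ldots,z_D)$ by raising one entry by one unit at a time. Only entries that are already at least $2$ are raised, so the numbers $z_t$ never change. Let $\nu$ be the final value of $n+1$, and note that $\nu>2D$. We follow the quantity $X+Y/\nu$ along this process, with $\nu$ fixed.

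For the initial sequence, \eqref{eq:U} reduces to $U=\sum_{s=1}^D2(s-1)(n-2s)$.
\begin{itemize}
\item If $z_D=2$, then $n=2D+1$, $w=D(D+1)$ and $3U=D(D-1)(2D-1)$. Hence $X=Y=0$.
\item If $z_D=1$, then $n=2D$, $w=D^2$ and $3U=2D(D-1)(D-2)$. Hence $X=2D$ and $Y=-6D$, so that $X+Y/\nu>0$.
\end{itemize}

Now suppose that $n_d$ is raised from $p\geq2$ to $p+1$, and put $k=D-d$ and $j=d-k=2d-D$. Then $w$ increases by $d$, and $Y$ changes by $6j$. Let $a$ be the change in $X$.

If $d=1$, then \eqref{eq:Lambda} shows that $\Lambda$ increases by $2p+\sum_{t\geq2}(t+1)n_t\geq7$, so $a\geq3$. If $d\geq2$, then $\Lambda$ changes by
\begin{align*}
&n_1(d+1)+\sum_{s=2}^{d-1}n_s(d-s+1)+\sum_{t=d+1}^D\big((t-d+1)n_t-(d-2)z_t\big)+(2d-3)p-6(d-2)\\
&\qquad\geq\;2(d+1)+\big(d(d-1)-2\big)+\sum_{t=d+1}^Dz_t(t-2d+3)+(6-2d)\\
&\qquad=\;d^2-d+6+\sum_{t=d+1}^Dz_t(t-2d+3).
\end{align*}
We subtract $4d$ to obtain a bound on $a$.
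\begin{itemize}
\item If $z_D=2$, then the last sum equals $k^2-2kd+7k$, and $a\geq(j-2)(j-3)+2k$.
\item If $z_D=1$, then $n_D$ is never raised, so $k\geq1$. The last sum equals $k^2-2kd+7k-(3-j)$, and $a\geq(j-2)^2+2k-1$.
\end{itemize}
If $j\geq1$, then $d\geq2$ and both bounds give $a\geq0$, since $j$ is an integer. If $j\leq0$, then $a\geq3$ in all cases, while $6j/\nu>-3$ because $-j<D$. Thus $a+6j/\nu>0$, and every step increases $X+Y/\nu$ strictly.

Consequently, the final value of $X+Y/\nu$ is nonnegative, and it is zero only if $z_D=2$ and no entry has been raised. The lemma now follows from \eqref{eq:XY}.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:rooted}]
If $D=1$, then $r$ is adjacent to all other vertices and $\sigma_G(r)=0$. The inequality holds, and it is strict unless $n=3$, in which case $n_1=2$. If $D\geq2$, then Property \ref{pro:M} and Lemmas \ref{lem:distinct} and \ref{lem:same} give $\sigma_G(r)\leq U$. By \eqref{eq:two}, Lemma \ref{lem:sum} applies to the level sizes of $G$, with $w=w_G(r)$. It yields both the inequality and the condition for equality.
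\end{proof}

\begin{corollary}\label{cor:mean}
Every $2$-connected graph $G$ of order $n$ satisfies
\[
\frac1n\sum_{v\in V_G}\mu(G-v)\;\leq\;\frac{4n}{3(n+1)}\,\mu(G),
\]
with equality if and only if $G$ is an odd cycle.
\end{corollary}
\begin{proof}
The inequality is equivalent to $\delta(G)\geq0$, which follows from Theorem \ref{thm:rooted} and Property \ref{pro:tau}. If $\delta(G)=0$, then $\tau_G(r)=0$ for every vertex $r$. All levels other than $N_0$ then have size $2$, whatever the root. In particular, $n$ is odd and every vertex has degree $2$, so $G$ is an odd cycle. We saw in the introduction that odd cycles give equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G$ is $2$-connected, we choose $v$ with $\mu(G-v)$ as small as possible and apply Corollary \ref{cor:mean}. Otherwise $G$ has a cut vertex. Some vertex then satisfies \eqref{eq:goal} strictly, by Theorem \ref{thm:small} if $n\leq6$, and by Theorems \ref{thm:cut} and \ref{thm:rooted} if $n\geq7$.
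\end{proof}

\section{Conclusion}

Conjecture \ref{conj:main} is true for every connected graph. The core of the proof is Theorem \ref{thm:rooted}, which bounds the total detour seen from one vertex of a $2$-connected graph. Summing it over all roots gives the averaged bound of Corollary \ref{cor:mean}, and applying it to a small end-block gives Theorem \ref{thm:cut}.

For odd $n$, the factor $\frac{4n}{3(n+1)}$ is optimal and the cycle is the only extremal graph. For even $n$, we have not determined the optimal factor. The cycle shows that it is at least $\frac{4(n-1)}{3n}$, which differs from our bound by $\frac4{3n(n+1)}$. It would be interesting to know whether even cycles are extremal as well.

\end{document}
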